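\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title[Large null-free fields in a non-resistive plasma]{Global regularity for arbitrarily large null-free magnetic fields in a 2D tenuous viscous non-resistive plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global smooth solutions of the 2D viscous non-resistive magnetohydrodynamic (MHD) equations with an in-plane magnetic field have so far been constructed near equilibria. We remove this restriction for the Bajer--Moffatt relaxation system with zero bulk viscosity, which is the limit of compressible MHD when gas pressure and inertia are negligible. On $\T^2$, every $H^N$ magnetic field, $N\ge2$, with no null point generates a unique global solution. No smallness, symmetry, Diophantine condition or dominant background field is required. The proof rests on a new identity for the scale-invariant functional $\int|\nabla B|^2/|B|^2$. It bounds $\nabla B$ in $L^2_{t,x}$ on every finite time interval, although there is no resistivity. The hypothesis is essentially sharp: every field with a magnetic island blows up in finite time, and the two classes together form an open dense set of data. Finally, for the full heat-conducting compressible system with arbitrary smooth non-vacuum data and a null-free field, we prove existence for any prescribed number of relaxation times, provided that the shear viscosity is large and the gas constant is small.
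\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
We study large magnetic fields in a two-dimensional viscous compressible fluid with no resistivity. On $\T^2=\R^2/\mathbb Z^2$ the full system is
\begin{equation}\label{full}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla(R\rho\Theta)=\dv\mathcal T(H),\\
&c_\nu\rho(\partial_t\Theta+u\cdot\nabla\Theta)+R\rho\Theta\dv u-\kappa\Delta\Theta
=\tfrac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\dv u)^2,\\
&\partial_tH+u\cdot\nabla H=H\cdot\nabla u-H\dv u,\qquad \dv H=0.
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u\in\R^2$ the velocity, $\Theta$ the temperature, $H\in\R^2$ the magnetic field, and
\[
\mathcal T(H)=H\otimes H-\tfrac12|H|^2I
\]
the Maxwell stress. The constants $\mu,R,c_\nu,\kappa$ are positive. The bulk viscosity $\mu+\lambda$ is nonnegative, and Stokes' hypothesis in two dimensions is $\mu+\lambda=0$.

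In a cold tenuous plasma, gas pressure and inertia are negligible, and viscosity alone balances the Lorentz force. This is the regime proposed by Bajer and Moffatt \cite{BM}; see also \cite{M15}. Under Stokes' hypothesis, with time rescaled so that $\mu=1$, the field $B$ and the velocity $v$ satisfy
\begin{equation}\label{relax}
\left\{\begin{aligned}
&-\Delta v=\dv\mathcal T(B),\qquad \int_{\T^2}v\,dx=0,\\
&\partial_tB+v\cdot\nabla B=B\cdot\nabla v-B\dv v,\qquad \dv B=0.
\end{aligned}\right.
\end{equation}
This is also the barotropic MHD system at zero density. It retains the central difficulty of non-resistive MHD: the field is stretched, it is not diffused, and $\nabla v$ is a singular integral of $B\otimes B$.

\medskip
\noindent\textbf{Known results.}
For the barotropic system, small perturbations of a constant field were treated in $\R^2$ by Wu and Wu \cite{WW} and Zhu \cite{Zhu}, and in $\T^2$ by Wu and Zhu \cite{WZ}. Qiao, Sun, Wu and Xu \cite{QSWX} recently proved that \eqref{full} is globally well-posed on $\T^2$ for small $H^N$ perturbations, $N\ge5$, of $(1,0,1,e_2)$, with uniform bounds. Their paper is our starting point. Three-dimensional results are available in a slab \cite{TW}, under a Diophantine condition \cite{WZh,QSWX2}, and under a symmetry assumption \cite{LLWX}. For incompressible flows we mention \cite{LXZ} for constant fields, \cite{CHZ} for sheared fields, and \cite{JJ} for strong fields. In each of these works the field is close to an equilibrium, relative to the strength of that equilibrium. Large data can be handled when a symmetry reduces the field to a transported scalar, as in \cite{Lei,LS}.

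The situation is similar for models without inertia, which serve Moffatt's relaxation programme \cite{M85}. For the incompressible model with dissipation $(-\Delta)^\gamma v$, Beekie, Friedlander and Vicol \cite{BFV} proved global regularity in two dimensions for $\gamma>2$. Ordinary viscosity corresponds to $\gamma=1$. Compressible relaxation models have been analysed in one-dimensional reductions by Cobb, S\'anchez-Sim\'on del Pino and Vel\'azquez \cite{CSV} and by Kim \cite{Kim}. In the opposite direction, Huang, Xin and Yan \cite{HXY} proved finite-time blow-up for radial solutions of the barotropic system with a magnetized vacuum disc.

\medskip
\noindent\textbf{Motivation.}
The stability theorems above express the principle that a background field prevents singularities. Since they are perturbative, they do not tell us which property of the field is responsible. Must the field be close to an equilibrium, or is it enough that it has no null points? We answer this question for \eqref{relax}.

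\medskip
\noindent\textbf{Main contributions.}
\begin{itemize}
\item[(1)] \emph{Global regularity without smallness.} Every null-free field gives a global solution of \eqref{relax}. To our knowledge this is the first such result for a genuinely two-dimensional non-resistive model with an in-plane field and ordinary viscosity.
\item[(2)] \emph{A nonlinear dissipative identity.} The functional $\int|\nabla B|^2/|B|^2$ dissipates $\int|\nabla B|^2$, up to a term that is linear in the functional with a coefficient bounded by the energy.
\item[(3)] \emph{A topological dichotomy.} A magnetic island forces blow-up. Thus global regularity is decided for an open dense set of data, independently of their size.
\item[(4)] \emph{Large data for the full system.} We derive \eqref{relax} from \eqref{full} for ill-prepared data, on arbitrarily long intervals of relaxation time.
\end{itemize}

\subsection{Notations}
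We write $\|f\|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_{L^2(\T^2)}^2$. Integrals without a domain are over $\T^2$. The notation $f\lesssim g$ means $f\le Cg$. In Sections \ref{sec:pre}--\ref{sec:island} the constant depends at most on $N$. We set $\nabla^\perp=(-\partial_2,\partial_1)$, and $j=\partial_1B_2-\partial_2B_1$ is the current.

A field is \emph{null-free} if it vanishes nowhere. A periodic divergence-free field can be written as $B=\nabla^\perp A$, where the flux function $A:\R^2\to\R$ is linear plus periodic. We say that $B$ has an \emph{island} if there is a bounded open set $\Omega\subset\R^2$ such that $A$ equals a constant on $\partial\Omega$ and is not identically equal to that constant in $\Omega$.

\subsection{Main results}
For a null-free field define
\[
\Phi(B)=\int\frac{|\nabla B|^2}{|B|^2}\,dx .
\]

\begin{theorem}\label{th:main}
Let $N\ge2$ be an integer, and let $B_0\in H^N(\T^2)$ be divergence-free and null-free. Then \eqref{relax} has a unique global solution
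\[
B\in C([0,\infty);H^N),\qquad v\in C([0,\infty);H^{N+1}),\qquad B(0)=B_0,
\]
and $B(t)$ is null-free for all $t$. With $E_0=\|B_0\|_0^2$,
\begin{gather}
\Phi(B(t))+\frac12\int_0^t\|\nabla B\|_0^2\,d\tau\le\Phi(B_0)e^{3E_0t/2},\label{main1}\\
\log(e+\|B(t)\|_N)\le\log(e+\|B_0\|_N)\exp\Big(C_N\big[(1+E_0)t+\Phi(B_0)e^{3E_0t/2}\big]\Big).\label{main2}
\end{gather}
In particular, smooth null-free data give global smooth solutions.
\end{theorem}

\begin{theorem}\label{th:island}
Let $N\ge2$. If a divergence-free $B_0\in H^N(\T^2)$ has an island, then the maximal existence time $T^*$ for \eqref{relax} is finite, and
\[
\int_0^{T^*}\|\nabla B\|_0^2\,dt=\infty .
\]
The null-free fields and the fields with an island are open subsets of the divergence-free fields in $H^N$, and their union is dense.
\end{theorem}

\begin{theorem}\label{th:full}
Let $(\rho_0,u_0,\Theta_0,H_0)$ be smooth on $\T^2$, with $\rho_0,\Theta_0>0$ and $\int\rho_0u_0\,dx=0$. Assume that $H_0$ is divergence-free and null-free, and let $B$ solve \eqref{relax} with $B(0)=H_0$. Fix $N\ge3$, $c_\nu>0$ and any $T>0$. There are $\sigma_0,C>0$, depending only on the data and on $N,c_\nu,T$, such that if
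\[
\sigma:=R+\frac{1+(\mu+\lambda)}{\mu}\le\sigma_0,
\]
then for every $\kappa>0$ the system \eqref{full} has a unique solution in $C([0,\mu T];H^N)$ with positive density and temperature. Moreover,
\[
\sup_{0\le s\le T}\|H(\mu s,\cdot)-B(s,\cdot-y(s))\|_N\le C\sigma ,
\]
where $y:[0,\infty)\to\R^2$ is a smooth curve that depends only on $\rho_0$ and $H_0$.
\end{theorem}

\begin{remark}
Theorem \ref{th:main} applies to $B_0=\nabla^\perp(\ell\circ\Psi)$ for every nonzero linear function $\ell$ and every lift $\Psi$ of a smooth diffeomorphism of $\T^2$. The field lines may fold back or wind into spirals with any number of turns. The mean field may have any direction, and it may be arbitrarily weak compared with the fluctuation.
\end{remark}

\begin{remark}
The condition $\int\rho_0u_0\,dx=0$ can always be arranged by a Galilean transformation. The time scale $\mu$ in Theorem \ref{th:full} is the one on which the field changes by an amount of order one. Local theory gives the conclusion for small $T$, and Theorem \ref{th:main} is what allows arbitrary $T$.
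\end{remark}

\begin{remark}
We do not prove large-data global existence for \eqref{full} with fixed coefficients, since $\sigma_0$ depends on $T$. The identity behind Theorem \ref{th:main} uses the absence of bulk viscosity in \eqref{relax}. The bounds \eqref{main1}--\eqref{main2} grow in time, and we do not prove that $B(t)$ converges as $t\to\infty$.
\end{remark}

\subsection{The stabilizing mechanism}
Linearize \eqref{relax} at $e_2$, writing $B=e_2+\nabla^\perp\varphi$ with $\int\varphi\,dx=0$. Then $v=(\varphi,0)$ and $\partial_t\varphi=-\varphi$. At a general constant field the damping rate is $|B|^2$, for all frequencies and all directions. This suggests that $|\nabla B|^2/|B|^2$ should dissipate $|\nabla B|^2$.

Two facts make this true far from equilibrium. First, in two dimensions $\mathcal T(B)$ is trace-free. So is the viscous stress when the bulk viscosity vanishes. A symmetric, trace-free, divergence-free tensor on $\T^2$ is constant. Hence the trace-free strain of $v$ is a \emph{pointwise} function of $B$, up to a constant matrix.

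Second, the remaining parts of $\nabla v$, dilation and rotation, act on $b=B_1+iB_2$ by complex multiplication. They therefore act on $\log b$ by addition. These parts are nonlocal, but a suitable complex derivative of the added term is a multiple of $\Delta v$, which is local. Finally, the Dirichlet integral is conformally invariant, so transport produces no nonlocal term either.

The first fact is related to the effective viscous flux \cite{Hoff,Lions}. It is also the computation which shows that the Hopf differential of a stationary map is holomorphic \cite{Helein}. Using the gradient of a logarithm as a second energy is reminiscent of the Bresch--Desjardins entropy \cite{BD}. We have not found the resulting identity, Proposition \ref{prop:key}, in the literature.

\subsection{Difficulties and scheme of the proof}
The energy controls only $B\in L^\infty_tL^2_x$ and $\nabla v\in L^2_{t,x}$, whereas propagation of regularity requires $\nabla v\in L^1_tL^\infty_x$. A bound on $\Phi$ alone does not give this, because $H^1$ does not embed in $L^\infty$. We use the dissipation in \eqref{main1} instead. Two applications of the Brezis--Gallouet inequality, each costing half a logarithm, give
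\[
\|\nabla v\|_{L^\infty}\lesssim(1+\|B\|_1^2)\log(e+\|B\|_N),
\]
which is enough for Gronwall's inequality.

Section \ref{sec:pre} collects standard tools, and Section \ref{sec:apriori} contains the a priori estimates. Theorem \ref{th:main} is proved in Section \ref{sec:main}. In Section \ref{sec:island} we show that an island dissipates energy at a rate bounded away from zero. In Section \ref{sec:full} we compare \eqref{full} with \eqref{relax}, using a time weight to cross the initial layer.

\section{Preliminaries}\label{sec:pre}
We use the Moser inequality (see \cite[Chapter 13, \S3]{Taylor})
\begin{equation}\label{moser}
\|\partial^\beta f\,\partial^\gamma g\|_0\lesssim\|f\|_{L^\infty}\|g\|_k+\|g\|_{L^\infty}\|f\|_k,\qquad|\beta|+|\gamma|\le k .
\end{equation}
In particular, $H^k$ is an algebra for $k\ge2$. By Leibniz' rule, for $|\alpha|\le N$,
\begin{align}
\|[\partial^\alpha,v\cdot\nabla]f\|_0&\lesssim\|\nabla v\|_{L^\infty}\|f\|_N+\|f\|_{L^\infty}\|\nabla v\|_N &&(N\ge2),\label{comm1}\\
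\|[\partial^\alpha,a]f\|_0&\lesssim\|\nabla a\|_{N-1}\|f\|_{N-1}&&(N\ge3).\label{comm2}
\end{align}

\begin{lemma}[Brezis--Gallouet \cite{BG}]\label{lem:BG}
For $f\in H^2(\T^2)$,
\[
\|f\|_{L^\infty}\lesssim(1+\|f\|_1)\sqrt{\log(e+\|f\|_2)} .
\]
\end{lemma}
\begin{proof}
Split the Fourier series at $|k|=L\ge e$. The Cauchy--Schwarz inequality gives $\|f\|_{L^\infty}\lesssim\|f\|_1\sqrt{\log L}+L^{-1}\|f\|_2$. Take $L=e+\|f\|_2$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $N\ge2$, and let $B_0\in H^N$ be divergence-free. Then \eqref{relax} has a unique maximal solution $B\in C([0,T^*);H^N)\cap C^1([0,T^*);H^{N-1})$. If $T^*<\infty$, then $\|B(t)\|_N$ is unbounded as $t\to T^*$. If $B_0$ is null-free, then so is $B(t)$ for all $t<T^*$.
\end{lemma}
\begin{proof}
The velocity $v=V(B):=(-\Delta)^{-1}\dv\mathcal T(B)$ satisfies
\begin{equation}\label{ell}
\|\nabla V(B)\|_k\lesssim\|B\|_{L^\infty}\|B\|_k,\qquad0\le k\le N,
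\end{equation}
and $\|V(B)-V(B')\|_1\lesssim(\|B\|_2+\|B'\|_2)\|B-B'\|_0$.

For given $v\in L^\infty_tH^{N+1}$ the induction equation is a linear transport system, with a solution in $C_tH^N$. It preserves $\dv B=0$, because $\partial_t\dv B+\dv(v\dv B)=0$. By \eqref{moser} and \eqref{comm1},
\begin{equation}\label{tame}
\frac d{dt}\|B\|_N\lesssim\|\nabla v\|_{L^\infty}\|B\|_N+\|B\|_{L^\infty}\|\nabla v\|_N .
\end{equation}
Let $B^0=B_0$, and let $B^{n+1}$ solve the induction equation with velocity $V(B^n)$ and datum $B_0$. By \eqref{ell} and \eqref{tame}, $\|B^n\|_N\le2\|B_0\|_N$ on an interval of length $c\|B_0\|_N^{-2}$. Since $\|w\cdot\nabla B\|_0\le\|w\|_{L^4}\|\nabla B\|_{L^4}\lesssim\|w\|_1\|B\|_2$, the differences $d_n=\|B^{n+1}-B^n\|_0$ satisfy
\[
d_n'\lesssim\|B_0\|_N^2(d_n+d_{n-1}).
\]
Hence the iterates converge in $C_tL^2$, and by interpolation the limit is a solution. Its continuity in $H^N$ follows from the linear theory. The same difference estimate gives uniqueness, and the lower bound on the existence time gives the continuation statement.

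Finally, $v\in C_tH^3\subset C_tC^1$. Along a particle path, $B$ solves a homogeneous linear ordinary differential equation with continuous coefficients, so it cannot reach zero.
\end{proof}

We identify $B$ with $b=B_1+iB_2$, and we write $v$ also for $v_1+iv_2$. Put
\[
\partial=\tfrac12(\partial_1-i\partial_2),\qquad\db=\tfrac12(\partial_1+i\partial_2),\qquad D=\partial_t+v\cdot\nabla .
\]
Then
\[
\Delta=4\partial\db,\qquad v\cdot\nabla=v\,\partial+\bar v\,\db,\qquad\dv v=2\re\partial v,
\]
and the gradient of a real function $g$ is $2\db g$. The condition $\dv B=0$ reads
\begin{equation}\label{divfree}
\partial b=\tfrac i2\,j=-\overline{\partial b}.
\end{equation}
For complex-valued $f\in H^1(\T^2)$ we have $|\nabla f|^2=2(|\partial f|^2+|\db f|^2)$, and Plancherel's theorem gives
\begin{equation}\label{planch}
\|\nabla f\|_0^2=4\|\partial f\|_0^2=4\|\db f\|_0^2 .
\end{equation}

\section{A priori estimates}\label{sec:apriori}
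In this section $(B,v)$ is a solution on $[0,T^*)$ given by Lemma \ref{lem:local}. We set
\[
m(t)=\int b^2\,dx\in\mathbb C,\qquad E_0=\|B_0\|_0^2 .
\]

\subsection{The stress identity and the basic energy estimate}
\begin{lemma}\label{lem:energy}
On $[0,T^*)$,
\begin{gather}
\db v=\tfrac14(m-b^2),\label{stress}\\
Db=\bar b\,\db v-b\,\overline{\partial v},\label{ind}\\
\frac d{dt}\|B\|_0^2+\frac12\|b^2-m\|_0^2=0 .\label{energy}
\end{gather}
In particular, $|m(t)|\le\|B(t)\|_0^2\le E_0$.
\end{lemma}
\begin{proof}
By \eqref{divfree}, the Lorentz force $B\cdot\nabla B-\frac12\nabla|B|^2$ equals
\[
b\,\partial b+\bar b\,\db b-\db(b\bar b)=b\,\partial b-b\,\overline{\partial b}=\partial(b^2).
\]
The first equation of \eqref{relax} is therefore $\partial(4\db v+b^2)=0$. A periodic function annihilated by $\partial$ is constant, and taking the mean gives \eqref{stress}.

The induction equation reads $Db=b\,\partial v+\bar b\,\db v-b(\partial v+\overline{\partial v})$, which is \eqref{ind}. Finally,
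\[
\frac12\frac d{dt}\|B\|_0^2=\int\mathcal T(B):\nabla v\,dx=-\|\nabla v\|_0^2=-\frac14\|b^2-m\|_0^2
\]
by \eqref{relax}, \eqref{planch} and \eqref{stress}.
\end{proof}

\subsection{The dissipation for $\nabla B$}
In this subsection $B_0$ is null-free. Define
\[
p=\frac{\partial b}{b},\qquad q=\frac{\db b}{b},\qquad\chi=\frac{\bar b}{b}.
\]
Locally $p=\partial\log b$ and $q=\db\log b$. We do not need a global branch of the logarithm. On compact subintervals of $[0,T^*)$ the function $|b|$ is bounded below, so $p,q\in C_tH^1\cap C^1_tL^2$. Together with $v\in C_tH^3$, this justifies the computations below. Note that $|\chi|=1$, and that \eqref{divfree} becomes
\begin{equation}\label{constraint}
\chi\bar p=-p .
\end{equation}

\begin{lemma}\label{lem:pq}
We have $\displaystyle\Phi(B)=4\|p\|_0^2=4\|q\|_0^2=\int\frac{j^2}{|B|^2}\,dx$.
\end{lemma}
\begin{proof}
Since $\db p=\partial q$, the Fourier coefficients satisfy $|\hat p(k)|=|\hat q(k)|$ for $k\ne0$. Since $p+\bar q=\partial\log|b|^2$ has mean zero, the same holds for $k=0$. Thus $\|p\|_0=\|q\|_0$. It remains to use $|\nabla B|^2/|B|^2=2(|p|^2+|q|^2)$ and $4|p|^2=j^2/|B|^2$.
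\end{proof}

\begin{proposition}\label{prop:key}
On $[0,T^*)$,
\begin{equation}\label{key}
\frac d{dt}\Phi(B)+\frac12\|\nabla B\|_0^2+2\big\|\nabla|B|\big\|_0^2
=-\re\Big(m\int\big(4p\bar q+2\chi|p|^2\big)\,dx\Big).
\end{equation}
The right-hand side is at most $\frac32E_0\Phi(B)$. Consequently \eqref{main1} holds for $t<T^*$.
\end{proposition}
\begin{proof}
\textbf{Step 1. An equation for $p$.}
By \eqref{stress} and \eqref{ind},
\begin{equation}\label{logb}
\frac{Db}{b}=-\overline{\partial v}-\frac14|b|^2+\frac m4\chi .
\end{equation}
We apply $\partial$ to both sides. On the left,
\[
\partial\Big(\frac{Db}b\Big)=Dp+(\partial v)p+(\partial\bar v)q,\qquad
\partial\bar v=\overline{\db v}=\frac14(\bar m-\bar b^2).
\]
On the right, the nonlocal term becomes local. Indeed, \eqref{stress} and \eqref{divfree} give
\[
\partial\big(\overline{\partial v}\big)=\overline{\partial\db v}=-\frac12\bar b\,\overline{\partial b}=\frac12\bar b\,\partial b=\frac12|b|^2p .
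\]
Also $\partial|b|^2=|b|^2(p+\bar q)$ and $\partial\chi=\chi(\bar q-p)$. Therefore
\begin{equation}\label{peq}
Dp+(\partial v)p=-\frac34|b|^2p-\frac14|b|^2\bar q+\frac14\bar b^2q+\frac14\big(m\chi(\bar q-p)-\bar mq\big).
\end{equation}

\textbf{Step 2. A local balance law.}
Multiply \eqref{peq} by $2\bar p$ and take the real part. Since $2\re\partial v=\dv v$, the left-hand side becomes $\partial_t|p|^2+\dv(|p|^2v)$. On the right we use \eqref{constraint} twice:
\[
\bar b^2\bar p\,q=-|b|^2pq,\qquad m\chi\bar p\,\bar q=-mp\bar q .
\]
As $\re(\bar p\bar q)=\re(pq)$ and $\re(\bar m\bar pq)=\re(mp\bar q)$, we obtain
\begin{equation}\label{balance}
\partial_t|p|^2+\dv(|p|^2v)=-\frac32|b|^2|p|^2-|b|^2\re(pq)-\re\Big(mp\bar q+\frac12m\chi|p|^2\Big).
\end{equation}

\textbf{Step 3. Coercivity.}
By \eqref{planch},
\[
4\int|b|^2|p|^2\,dx=4\|\partial b\|_0^2=\|\nabla B\|_0^2 .
\]
Write locally $b=e^{\psi+i\theta}$ with $\psi,\theta$ real. Then $4pq=\sum_{k=1}^2(\partial_k\psi+i\partial_k\theta)^2$ and $|\nabla B|^2=|b|^2(|\nabla\psi|^2+|\nabla\theta|^2)$. Hence
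\[
4|b|^2\re(pq)=|b|^2\big(|\nabla\psi|^2-|\nabla\theta|^2\big)=2\big|\nabla|B|\big|^2-|\nabla B|^2 .
\]
Multiply \eqref{balance} by $4$ and integrate. The first two terms on the right give
\[
-\frac32\|\nabla B\|_0^2-2\big\|\nabla|B|\big\|_0^2+\|\nabla B\|_0^2 ,
\]
and \eqref{key} follows from Lemma \ref{lem:pq}. By Lemmas \ref{lem:energy} and \ref{lem:pq}, the right-hand side of \eqref{key} is at most
\[
|m|\big(4\|p\|_0\|q\|_0+2\|p\|_0^2\big)=\frac32|m|\,\Phi(B)\le\frac32E_0\Phi(B).
\]
Gronwall's inequality, applied to $\Phi(B(t))+\frac12\int_0^t\|\nabla B\|_0^2\,d\tau$, gives \eqref{main1}.
\end{proof}

\subsection{Higher-order energy estimates}
The next lemma does not require the field to be null-free.

\begin{lemma}\label{lem:high}
Let $Y(t)=\log(e+\|B(t)\|_N)$. For $t<T^*$,
\begin{equation}\label{high}
Y(t)\le Y(0)\exp\Big(C\Big[(1+E_0)t+\int_0^t\|\nabla B\|_0^2\,d\tau\Big]\Big).
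\end{equation}
In particular, $T^*<\infty$ implies $\int_0^{T^*}\|\nabla B\|_0^2\,dt=\infty$.
\end{lemma}
\begin{proof}
By \eqref{ell} and \eqref{tame},
\[
Y'\lesssim\|\nabla v\|_{L^\infty}+\|B\|_{L^\infty}^2 .
\]
Lemma \ref{lem:BG} gives $\|B\|_{L^\infty}\lesssim(1+\|B\|_1)Y^{1/2}$. By \eqref{ell}, it follows that
\[
\|\nabla v\|_1\lesssim(1+\|B\|_1^2)Y^{1/2},\qquad\log(e+\|\nabla v\|_2)\le\log(e+C\|B\|_2^2)\lesssim Y .
\]
Since $Y\ge1$, a second application of Lemma \ref{lem:BG} gives $\|\nabla v\|_{L^\infty}\lesssim(1+\|B\|_1^2)Y$. Thus
\[
Y'\lesssim(1+E_0+\|\nabla B\|_0^2)\,Y ,
\]
which proves \eqref{high}. The last assertion follows from Lemma \ref{lem:local}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}
Let $B$ be the maximal solution of Lemma \ref{lem:local}. It is null-free on $[0,T^*)$. If $T^*$ were finite, Proposition \ref{prop:key} would give
\[
\int_0^{T^*}\|\nabla B\|_0^2\,dt\le2\Phi(B_0)e^{3E_0T^*/2}<\infty ,
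\]
contradicting Lemma \ref{lem:high}. Hence $T^*=\infty$, and \eqref{main1} holds for all $t$. Inserting \eqref{main1} into \eqref{high} gives \eqref{main2}. If $B_0$ is smooth, we apply the result for every $N$ and use uniqueness. Smoothness in time then follows from the equations. \qed

\section{Proof of Theorem \ref{th:island}}\label{sec:island}
\subsection{An island dissipates at a positive rate}
Let $B_0=\nabla^\perp A_0$, with $A_0=c$ on $\partial\Omega$ and $\delta:=\sup_\Omega|A_0-c|>0$. Let $X_t$ be the flow of $v$ on $\R^2$. It is a $C^1$ diffeomorphism that commutes with integer translations. Put
\[
A(t)=A_0\circ X_t^{-1},\qquad\Omega_t=X_t(\Omega).
\]
Applying $\nabla^\perp$ to $DA=0$ shows that $\nabla^\perp A$ solves the induction equation. Hence $B=\nabla^\perp A$. The function $\varphi=A(t)-c$ belongs to $W_0^{1,4}(\Omega_t)$, and $\sup_{\Omega_t}|\varphi|=\delta$.

Since $\Omega$ is bounded, there is an integer $n$ such that each coset of $\mathbb Z^2$ meets $\Omega$ in at most $n$ points. The same holds for $\Omega_t$. Therefore
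\begin{equation}\label{cover}
|\Omega_t|\le n,\qquad\int_{\Omega_t}g\,dx\le n\int g\,dx\quad\text{for periodic }g\ge0 .
\end{equation}

Fix $t<T^*$. Write $m=|m|e^{2i\alpha}$ and $e^{-i\alpha}b=\beta_1+i\beta_2$. In coordinates $(\xi_1,\xi_2)$ rotated by the angle $\alpha$, we have $|\partial_{\xi_1}\varphi|=|\beta_2|$ and $|\partial_{\xi_2}\varphi|=|\beta_1|$. Recall the Sobolev inequality \cite[Theorem 7.10]{GT}: for a bounded open set $O\subset\R^2$ and $f\in W^{1,4}_0(O)$,
\[
\sup_O|f|\le C|O|^{1/4}\|\nabla f\|_{L^4(O)},
\]
with an absolute constant. Apply it to $\varphi(a\xi_1,\xi_2/a)$, whose domain has area $|\Omega_t|$, and optimize over $a>0$. With \eqref{cover}, this gives
\begin{equation}\label{aniso}
\delta^8\le C|\Omega_t|^2\int_{\Omega_t}\beta_2^4\,dx\int_{\Omega_t}\beta_1^4\,dx\le Cn^4\int\beta_2^4\,dx\int\beta_1^4\,dx .
\end{equation}
On the other hand,
\[
|b^2-m|^2=(\beta_1^2-|m|)^2+\beta_2^4+2\beta_1^2\beta_2^2+2|m|\beta_2^2 .
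\]
Set $W=\|b^2-m\|_0^2$. Then $\int\beta_2^4\,dx\le W$ and $\int\beta_1^4\,dx\le2W+2E_0^2$, so \eqref{aniso} yields
\[
\delta^8\le Cn^4\,W(W+E_0^2).
\]
Thus $W(t)\ge W_0$ on $[0,T^*)$, where $W_0>0$ depends only on $\delta,n,E_0$. By \eqref{energy}, $T^*\le2E_0/W_0$. Lemma \ref{lem:high} then gives $\int_0^{T^*}\|\nabla B\|_0^2\,dt=\infty$.

\subsection{Openness and density}
The null-free fields form an open set because $H^N\subset C^0$. Suppose that $B_0$ has an island, and assume, changing sign if necessary, that $\max_{\bar\Omega}(A_0-c)=\delta$. A field close to $B_0$ has a flux function $A$ with $|A-A_0|<\delta/4$ on $\bar\Omega$. The set $\{x\in\Omega:A(x)>c+\delta/2\}$ is nonempty and compactly contained in $\Omega$, so it defines an island. Hence the fields with an island also form an open set.

For density it suffices to approximate a smooth divergence-free field $B_0$. By Sard's theorem, there are arbitrarily small constant vectors $k$ for which all zeros of $B_0-k=\nabla^\perp A$ are nondegenerate. If there is no zero, this field is null-free. Otherwise the indices of its zeros sum to zero, by the Poincar\'e--Hopf theorem. At one of them we then have $\det\nabla^2A=\det\nabla B_0>0$. This point is a strict local extremum of $A$, and a small level curve around it bounds an island. \qed

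\section{Proof of Theorem \ref{th:full}}\label{sec:full}
We use the classical local theory for \eqref{full} \cite{Kaw,VH}. For fixed coefficients and $H^N$ data, $N\ge3$, with positive density and temperature, there is a unique local solution in $C_tH^N$ with $(u,\Theta)\in L^2_tH^{N+1}$. It can be continued as long as its $H^N$ norm stays bounded and $\rho,\Theta$ stay bounded away from zero.

\subsection{A parabolic estimate uniform in the diffusivity}
\begin{lemma}\label{lem:par}
Let $N\ge3$ and $K>0$. Suppose that $\partial_s\rho+\dv(\rho U)=0$, $\rho\ge M^{-1}$, $\|\rho\|_N\le M$, and
\[
\rho(\partial_sz+U\cdot\nabla z)-K\Delta z=Kg+F .
\]
There are $\Lambda,C\ge1$, depending only on $M$ and $N$, such that
\[
Z(z)=\Lambda\int\rho|z|^2\,dx+\sum_{1\le|\alpha|\le N}\int\rho|\partial^\alpha z|^2\,dx
\]
is comparable to $\|z\|_N^2$ and satisfies
\[
\frac d{ds}Z(z)+K\|\nabla z\|_N^2\le C\big(K\|g\|_{N-1}\|z\|_{N+1}+\|F\|_N\|z\|_N+\|U\|_N\|z\|_N^2\big).
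\]
\end{lemma}
\begin{proof}
Testing the equation with $z$ gives
\begin{equation}\label{zero}
\frac12\frac d{ds}\int\rho|z|^2\,dx+K\|\nabla z\|_0^2=\int(Kg+F)\cdot z\,dx .
\end{equation}
For $1\le|\alpha|\le N$, divide the equation by $\rho$, apply $\partial^\alpha$ and test with $\rho\,\partial^\alpha z$:
\begin{align*}
\frac12\frac d{ds}\int\rho|\partial^\alpha z|^2\,dx+K\|\nabla\partial^\alpha z\|_0^2
&=K\int\big(\partial^\alpha g+\rho[\partial^\alpha,\rho^{-1}](\Delta z+g)\big)\cdot\partial^\alpha z\,dx\\
&\quad+\int\rho\big(\partial^\alpha(\rho^{-1}F)-[\partial^\alpha,U\cdot\nabla]z\big)\cdot\partial^\alpha z\,dx .
\end{align*}
Integrate by parts once in the term with $\partial^\alpha g$. By \eqref{comm2} and $\|\rho^{-1}\|_N\le C$, the right-hand side is at most
\[
CK\|\nabla z\|_N\|\nabla z\|_{N-1}+C\big(K\|g\|_{N-1}\|z\|_{N+1}+\|F\|_N\|z\|_N+\|U\|_N\|z\|_N^2\big).
\]
After summing over $\alpha$, interpolation bounds the first term by $\frac K2\|\nabla z\|_N^2+C_0K\|\nabla z\|_0^2$. Adding \eqref{zero} multiplied by $\Lambda=C_0+1$ proves the lemma.
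\end{proof}

\subsection{Rescaling and the reference solution}
Set
\[
s=\frac t\mu,\qquad U=\mu u,\qquad\varepsilon=\mu^{-2},\qquad\eta=\frac{\mu+\lambda}\mu,
\]
so that $\sigma=R+\eta+\sqrt\varepsilon$. With $D_U=\partial_s+U\cdot\nabla$, the momentum and temperature equations become
\begin{align}
\varepsilon\rho D_UU-\Delta U&=\dv\mathcal T(H)-R\nabla(\rho\Theta)+\eta\nabla\dv U,\label{mom}\\
\rho D_U\Theta-\frac{\kappa\mu}{c_\nu}\Delta\Theta&=\frac1{c_\nu}\Big(\frac12|\nabla U+(\nabla U)^T|^2+(\eta-1)(\dv U)^2-R\rho\Theta\dv U\Big).\label{temp}
\end{align}
The continuity and induction equations keep their form. We have $U(0)=\varepsilon^{-1/2}u_0$, and conservation of momentum gives $\int\rho U\,dx=0$.

Let $(B,v)$ be the global smooth solution of Theorem \ref{th:main} with datum $H_0$. Let $\varrho$ solve $\partial_s\varrho+\dv(\varrho v)=0$ with $\varrho(0)=\rho_0$, and define $y$ by
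\[
y'(s)=-\frac{\int\varrho v\,dx}{\int\rho_0\,dx},\qquad y(0)=0 .
\]
Put
\[
(\rho_*,U_*,H_*)(s,x)=(\varrho,\,v+y',\,B)(s,x-y(s)).
\]
These functions are smooth on $[0,T]\times\T^2$ and do not depend on $\mu,\lambda,R,\kappa$. They satisfy the continuity and induction equations, together with
\[
\rho_*>0,\qquad-\Delta U_*=\dv\mathcal T(H_*),\qquad\int\rho_*U_*\,dx=0 .
\]
From now on, constants depend only on the data and on $N,c_\nu,T$. Define
\[
r=\rho-\rho_*,\qquad w=U-U_*,\qquad h=H-H_*,\qquad\mathcal E=\big(\|r\|_N^2+\|h\|_N^2\big)^{1/2}.
\]

\subsection{The bootstrap argument}
Let $[0,S)$, $S\le T$, be the largest interval on which the solution exists and satisfies
\begin{equation}\label{boot}
\mathcal E\le\sigma^{1/2},\qquad\|\Theta\|_N+\sqrt\varepsilon\,\|w\|_N\le\sigma^{-1/2}.
\end{equation}
For small $\sigma$ both inequalities are strict at $s=0$, so $S>0$. On $[0,S)$ we have $\rho\ge\frac12\min\rho_*$ and $\|\rho\|_N+\|H\|_N\lesssim1$. Thus Lemma \ref{lem:par} applies with a fixed $M$.

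\textbf{Step 1. The velocity.}
By \eqref{mom}, $\rho D_Uw-\varepsilon^{-1}\Delta w=\varepsilon^{-1}g$, where
\[
g=\dv\big(\mathcal T(H)-\mathcal T(H_*)\big)-R\nabla(\rho\Theta)+\eta\nabla\dv U-\varepsilon\rho(\partial_sU_*+U\cdot\nabla U_*).
\]
Using \eqref{boot} and $\eta,\sqrt\varepsilon\le\sigma\le1$, we find
\[
\|g\|_{N-1}\lesssim\mathcal E+R\|\Theta\|_N+\sigma+\sigma\|w\|_{N+1},\qquad\varepsilon\|U\|_N\lesssim\sigma^{1/2}.
\]
Since $\int\rho w\,dx=-\int rU_*\,dx$, Poincar\'e's inequality gives $\|w\|_{N+1}\lesssim\|\nabla w\|_N+\mathcal E$. Apply Lemma \ref{lem:par} with $K=\varepsilon^{-1}$ and $F=0$, and set $\mathcal K=\varepsilon Z(w)$. For small $\sigma$, Young's inequality gives
\begin{equation}\label{kin}
\mathcal K'+2c\|w\|_{N+1}^2\le C\big(\mathcal E^2+\sigma^2+R^2\|\Theta\|_N^2\big)
\end{equation}
with some $c>0$. By \eqref{boot} the right-hand side is bounded, and $\mathcal K(0)\lesssim1$. Hence
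\begin{equation}\label{vel}
\sup_{s<S}\varepsilon\|w\|_N^2+\int_0^S\|U\|_{N+1}^2\,ds\lesssim1 .
\end{equation}

\textbf{Step 2. The temperature.}
Apply Lemma \ref{lem:par} to \eqref{temp}, with $K=\kappa\mu/c_\nu$ and $g=0$. The source satisfies $\|F\|_N\lesssim\|U\|_{N+1}^2+\|U\|_{N+1}\|\Theta\|_N$. Therefore
\[
\frac d{ds}Z(\Theta)\lesssim\big(1+\|U\|_{N+1}^2\big)\big(1+Z(\Theta)\big).
\]
By \eqref{vel} and Gronwall's inequality,
\begin{equation}\label{tempb}
\sup_{s<S}\|\Theta\|_N\lesssim1 .
\end{equation}
The viscous heating in \eqref{temp} is nonnegative. The maximum principle thus gives
\[
\Theta\ge(\min\Theta_0)\exp\Big(-\frac R{c_\nu}\int_0^S\|\dv U\|_{L^\infty}\,ds\Big)\gtrsim1 .
\]

\textbf{Step 3. The initial layer.}
By \eqref{tempb}, the right-hand side of \eqref{kin} is at most $C(\mathcal E^2+\sigma^2)$. Choose $C_1$ with $\mathcal K\le C_1\varepsilon\|w\|_{N+1}^2$, and set
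\[
\omega(s)=\min\big\{1,\ \varepsilon e^{cs/(C_1\varepsilon)}\big\}.
\]
Then $\omega'\mathcal K\le c\,\omega\|w\|_{N+1}^2$, $\omega(0)=\varepsilon\le\sigma^2$, and $\int_0^T\omega^{-1}\,ds\le T+C_1/c$. Multiply \eqref{kin} by $\omega$ and integrate. With the Cauchy--Schwarz inequality we obtain, for $s<S$,
\begin{equation}\label{layer}
\Big(\int_0^s\|w\|_{N+1}\,d\tau\Big)^2\lesssim\int_0^s\omega\|w\|_{N+1}^2\,d\tau\lesssim\sigma^2+\int_0^s\mathcal E^2\,d\tau .
\end{equation}

\textbf{Step 4. The density and the magnetic field.}
The differences vanish initially and solve
\begin{align*}
D_Ur&=-r\dv U-\dv(\rho_*w),\\
D_Uh&=h\cdot\nabla U-h\dv U-w\cdot\nabla H_*+H_*\cdot\nabla w-H_*\dv w .
\end{align*}
By \eqref{moser} and \eqref{comm1}, $\mathcal E'\lesssim\|U\|_{N+1}\mathcal E+\|w\|_{N+1}$. Together with \eqref{vel} and \eqref{layer}, this gives
\[
\mathcal E(s)^2\lesssim\Big(\int_0^s\|w\|_{N+1}\,d\tau\Big)^2\lesssim\sigma^2+\int_0^s\mathcal E^2\,d\tau .
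\]
Hence $\mathcal E\le C\sigma$ on $[0,S)$.

For $\sigma\le\sigma_0$ with $\sigma_0$ small, this bound, \eqref{vel} and \eqref{tempb} improve both inequalities in \eqref{boot} by a factor of two. For fixed coefficients, the $H^N$ norm of the solution is bounded on $[0,S)$, and $\rho,\Theta$ are bounded below. The solution therefore extends past $S$, and by continuity $S=T$. Returning to the time $t=\mu s$, the bound $\mathcal E\le C\sigma$ proves Theorem \ref{th:full}. \qed

\end{document}
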